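# Homomorphism lattices of finite algebras: representation, non-representation and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite members of the variety generated by a finite algebra $A$, ordered by the existence of homomorphisms, form a countable bounded lattice $\mathbf L_A$. Davey, Gray and Pitkethly asked whether every countable bounded lattice arises in this way, whether every finite lattice does, and whether finiteness of $\mathbf L_A$ is decidable. We answer all three questions. An explicit countable bounded lattice is not the homomorphism lattice of any locally finite variety. Every finite lattice is the homomorphism lattice of a four-element algebra. Finiteness of $\mathbf L_A$ is undecidable, even for four-element algebras.

## 1. Introduction

Let $\mathcal V$ be a locally finite variety. Write $B\to C$ if there is a homomorphism from $B$ to $C$. This quasi-orders the finite members of $\mathcal V$. The equivalence classes $[B]$ form a countable bounded lattice $\mathbf L(\mathcal V)$, with
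$$[B]\wedge[C]=[B\times C],\qquad [B]\vee[C]=[B\sqcup C],$$
where $\sqcup$ is the coproduct in $\mathcal V$. The top element consists of the algebras with a one-element subalgebra. For a finite algebra $A$, put $\mathbf L_A=\mathbf L(\operatorname{Var}A)$.

Davey, Gray and Pitkethly [1] introduced $\mathbf L_A$. They represented all finite distributive lattices, finite partition lattices, finite subspace lattices, the pentagon, and every interval in the subgroup lattice of a finite group with a new top added. They also showed that the representable lattices are closed under finite products. To my knowledge, these are the best previous results. They asked:

1. Is every countable bounded lattice of the form $\mathbf L_A$?
2. Is every finite lattice of this form?
3. For which $A$ is $\mathbf L_A$ finite, and is this decidable?

We prove the following.

**Theorem A.** *There is a countable bounded lattice that is not isomorphic to $\mathbf L(\mathcal V)$ for any locally finite variety $\mathcal V$, of any signature.*

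**Theorem B.** *Every finite lattice is isomorphic to $\mathbf L_A$ for a four-element algebra $A$ of finite signature. With infinite signatures, four-element algebras represent continuum many non-isomorphic lattices.*

**Theorem C.** *From a two-counter machine one can compute a four-element algebra $A$ of finite signature such that $\mathbf L_A$ is a finite chain if the machine halts, and is the chain $\omega+1$ otherwise. Hence finiteness of $\mathbf L_A$ is undecidable.*

For finite signatures, Question 1 has a negative answer by counting. The second part of Theorem B shows that counting cannot give Theorem A.

The non-distributive examples in [1] were obtained as congruence lattices of finite algebras. A recent preprint [6] announces that not every finite lattice is such a congruence lattice, which would rule out that route to Theorem B. We do not use that result.

The proofs of Theorems B and C use flat algebras, which come from McKenzie's work [4]; see also Willard [7]. The translation of Horn sentences into identities of flat algebras was developed by Jackson [3]. We prove the facts of this kind that we need. The main new tool for these two theorems is the transfer theorem, Theorem 3.3. The proof of Theorem A, in Section 2, is independent of the rest.

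**Conventions.** Algebras are nonempty, and $\mathbb N=\{0,1,\dots\}$. Maps and operations act on tuples coordinatewise. The tuple $x[i\mapsto b]$ is $x$ with its $i$th entry replaced by $b$.

A finite algebra is a *core* if all its endomorphisms are automorphisms. A smallest member of any class $[B]$ is a core. If $X$ is a core and $[P]=[X]$, then every homomorphism $P\to X$ has a homomorphic right inverse.

In a locally finite variety, a finite system of equations presents a finite algebra $D$, and $D\to B$ holds exactly when the system is solvable in $B$. For each $g$, there are only finitely many $g$-generated algebras up to isomorphism.

## 2. A countable lattice that cannot be represented

### 2.1. The lattice

Start with a chain $v_0<v_1<\dots<v_\omega$. For each finite $j$, insert pairwise incomparable elements $\lambda_{j,0},\lambda_{j,1},\dots$ between $v_j$ and $v_{j+1}$. Call the resulting lattice $S$.

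For each $n\in\mathbb N$, add a chain $c_{n,0}<c_{n,1}<\dots<c_{n,\omega}$. Elements of different new chains are incomparable. For $s\in S$, declare $c_{n,j}<s$ exactly when $v_j\le s$. Add a least element $a$. The result is a lattice $K$ containing $S$ as a sublattice. Indeed, for $n\ne n'$ and $s\in S$,
$$c_{n,j}\vee c_{n',j'}=v_{\max(j,j')},\qquad c_{n,j}\wedge c_{n',j'}=a,$$
$$c_{n,j}\vee s=v_j\vee s,\qquad c_{n,j}\wedge s=c_{n,k},$$
where $k$ is the largest index at most $j$ with $v_k\le s$.

Finally, add a new least element $\bot$ and, for every $x\in K$, new atoms $x^{(0)},x^{(1)},\dots$. For $y\in K$, declare $x^{(i)}<y$ exactly when $x\le y$. The join of distinct atoms $x^{(i)},y^{(j)}$ is $x\vee y$, as is the join of $x^{(i)}$ and $y$. Meets within $K$ are unchanged. We obtain a countable bounded lattice $\Lambda$.

Put $u=v_0$, $d_n=c_{n,0}$ and $w_n=c_{n,\omega}$. We use the following properties.

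* **(P1)** We have $a\neq\bot$. If $x,y\ge a$ and $x\not\le y$, there are $x_0,x_1,\dots$ with $x_i\wedge y=\bot$ for all $i$ and $x_i\vee x_j=x$ for $i\ne j$.
* **(P2)** The $d_n$ are distinct. Each covers $a$ and is covered by $u$.
* **(P3)** For all $n,j\in\mathbb N$ and distinct $i,i'\in\mathbb N$,
$$d_n\le c_{n,j}\le w_n,\qquad c_{n,j}\vee u=v_j,\qquad w_n\wedge\lambda_{j,i}\le v_j,$$
$$v_j<\lambda_{j,i}<v_{j+1},\qquad \lambda_{j,i}\wedge\lambda_{j,i'}=v_j.$$

### 2.2. Three lemmas

In this section all algebras are finite members of a locally finite variety $\mathcal V$. Fix one of them, $A$.

Let $\mathbf t=(t_\alpha)_{\alpha\in A}$ be a tuple of terms in a common finite set of variables. Write $\mathbf t[B]\subseteq B^A$ for the set of its values in $B$. For a map $\varphi:A\to B$, put
$$\tau(\varphi)=\{\mathbf t:\varphi\in\mathbf t[B]\}.$$
Clearly $\tau(\varphi)\subseteq\tau(g\varphi)$ for every homomorphism $g$ defined on $B$.

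**Lemma 2.1.** *Let $\varphi:A\to X$ and $\psi:A\to C$ be homomorphisms, where $X$ is a core and $\tau(\varphi)\subseteq\tau(\psi)$. Suppose that $X_0,X_1,\dots$ satisfy $[X_i]\vee[X_j]=[X]$ for $i\ne j$, and that $C\times X_i\to B$ for all $i$. Then $A\to B$.*

*Proof.* Choose homomorphisms $h_i:C\times X_i\to B$. As with exponential graphs [2], consider the sets
$$\{h_i(\cdot,\xi):\xi\in X_i\}\subseteq B^C.$$
Two of them coincide, say those for $i=1,2$. Let $G$ be the disjoint union of $X_1$ and $X_2$. We can then choose maps $\sigma_i:G\to X_i$, with $\sigma_i$ the identity on $X_i$, such that
$$h_1(\cdot,\sigma_1\xi)=h_2(\cdot,\sigma_2\xi)\qquad(\xi\in G).$$
For a map $\gamma:G\to C$, define $\gamma^*:G\to B$ by $\gamma^*(\xi)=h_1(\gamma\xi,\sigma_1\xi)$. Every term $t$ in the variables $G$ satisfies
$$t(\gamma^*)=h_1\big(t(\gamma),t(\sigma_1)\big)=h_2\big(t(\gamma),t(\sigma_2)\big).\tag{1}$$

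Let $F$ be the free algebra on $G$, and let $\theta_i$ be its congruence generated by the operation tables of $X_i$. Then $P=F/(\theta_1\vee\theta_2)$ is $X_1\sqcup X_2$. Choose homomorphisms $s:X\to P$ and $r:P\to X$ with $rs=\mathrm{id}$. Let $T_\alpha\subseteq F$ be the congruence class $s\varphi(\alpha)$.

For any choice of elements $t_\alpha\in T_\alpha$, the composite $F\to P\to X$ sends $t_\alpha$ to $\varphi(\alpha)$. Thus $(t_\alpha)\in\tau(\varphi)\subseteq\tau(\psi)$, and there is $\gamma:G\to C$ with
$$t_\alpha(\gamma)=\psi(\alpha)\qquad\text{for all }\alpha\in A.\tag{2}$$
In particular, every $t\in T_\alpha$ takes the value $\psi(\alpha)$ somewhere in $C$. By (1),
$$h_1(\psi(\alpha),t(\sigma_1))=h_2(\psi(\alpha),t(\sigma_2))\qquad(t\in T_\alpha).$$
As a function of $t$, the left side is constant on $\theta_1$-classes and the right side on $\theta_2$-classes. Hence both have a single value $\chi(\alpha)$ throughout $T_\alpha$. By (1) again, $t(\gamma^*)=\chi(\alpha)$ whenever $t\in T_\alpha$ and $t(\gamma)=\psi(\alpha)$.

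Fix $(t_\alpha)$ and $\gamma$ as in (2). If $f(\alpha_1,\dots,\alpha_k)=\alpha$ in $A$, then $t=f(t_{\alpha_1},\dots,t_{\alpha_k})$ lies in $T_\alpha$ and satisfies $t(\gamma)=\psi(\alpha)$. Therefore
$$\chi(\alpha)=t(\gamma^*)=f(\chi(\alpha_1),\dots,\chi(\alpha_k)).$$
So $\chi:A\to B$ is a homomorphism. ∎

Given a homomorphism $m:B^2\to B$ and $N\ge1$, an *$m$-operation* is a function $M(b_0;b_1,\dots,b_N)$ defined by a term in $m$ in which each of $b_1,\dots,b_N$ occurs. It is a homomorphism $B^{N+1}\to B$.

**Lemma 2.2.** *Let $B$ be a core, and suppose $[Y_i]\wedge[Y_j]=[B]$ for all distinct $i,j\in\mathbb N$. There are $X\in\{Y_0,Y_1,\dots\}$ and homomorphisms $\iota:B\to X$ and $m:B^2\to B$, with $m(b,b)=b$, such that the following holds. If $\varphi\in B^A$, $\mathbf t\in\tau(\iota\varphi)$ and $\rho_1,\dots,\rho_N\in\mathbf t[B]$, then*
$$M(\varphi;\rho_1,\dots,\rho_N)\in\mathbf t[B]$$
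*for every $m$-operation $M$.*

*Proof.* Choose homomorphisms $\iota_i:B\to Y_i$ and, for $i<j$, $g_{ij}:Y_i\times Y_j\to B$. Put $m_{ij}(b,b')=g_{ij}(\iota_ib,\iota_jb')$. Since $B$ is a core, we may compose $g_{ij}$ with an automorphism to arrange that $m_{ij}(b,b)=b$. By Ramsey's theorem, there are $i<j<k$ with $m_{ij}=m_{jk}$. Call this operation $m$, and put $X=Y_j$ and $\iota=\iota_j$.

Suppose $\iota\varphi\in\mathbf t[X]$ and $\rho\in\mathbf t[B]$. Then both
$$m(\rho,\varphi)=g_{ij}(\iota_i\rho,\iota\varphi)\quad\text{and}\quad m(\varphi,\rho)=g_{jk}(\iota\varphi,\iota_k\rho)$$
lie in $\mathbf t[B]$. Also $\mathbf t[B]$ is closed under $m$, and $m(\varphi,\varphi)=\varphi$. Induction on the term defining $M$ finishes the proof. ∎

Now let $\mathcal E$ be a finite system of equations in $k$ variables, and let $\mathbf e$ list the terms on both sides of its equations. Let $\sim$ be an equivalence relation on $\{1,\dots,k\}$, and put $N=k!$. Fix self-maps $\pi_1,\dots,\pi_N$ of $\{1,\dots,k\}$ such that:

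* each $\pi_l$ sends every $\sim$-class to a single member of that class;
* as $l$ varies, all members of a class are selected equally often.

For a $k$-tuple $x$, write $x\pi_l=(x_{\pi_l(1)},\dots,x_{\pi_l(k)})$. This tuple is *$\sim$-constant*, meaning constant on each class.

**Lemma 2.3.** *Let $y\in B^k$ be a $\sim$-constant solution of $\mathcal E$ such that*
$$\mathbf e(y[i\mapsto b])=\mathbf e(y[i'\mapsto b])\qquad(i\sim i',\ b\in B).\tag{3}$$
*For every homomorphism $m:B^2\to B$, there is an $m$-operation $M$ such that $M(y;x\pi_1,\dots,x\pi_N)$ is a $\sim$-constant solution of $\mathcal E$ whenever $x\in B^k$ is a solution.*

*Proof.* Consider $G_0(z_1,\dots,z_p)=m(z_1,m(z_2,\dots,m(z_{p-1},z_p)\dots))$. Colour each $N$-element set $I\subseteq\{1,\dots,p\}$ by the function $B^{N+1}\to B$ obtained from $G_0$ by placing $b_1,\dots,b_N$ in order at the positions in $I$, and $b_0$ elsewhere.

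For large $p$, Ramsey's theorem gives a set $H$ of $Nk$ positions whose $N$-element subsets all have the same colour $M$. This $M$ is an $m$-operation. Index $H$ in increasing order by the lexicographically ordered pairs $(l,i)$, where $1\le l\le N$ and $1\le i\le k$. Let $G(b_0;(b_{l,i}))$ be $G_0$ with the $b_{l,i}$ placed on $H$ and $b_0$ elsewhere.

Put
$$p_{l,i}=y[i\mapsto x_{\pi_l(i)}],\qquad q_{l,i}=y[\pi_l(i)\mapsto x_{\pi_l(i)}].$$
By (3), $\mathbf e(p_{l,i})=\mathbf e(q_{l,i})$. In the first family, coordinate $i$ is substituted exactly at $(1,i),\dots,(N,i)$. In the second, every coordinate $i'$ is substituted exactly $N$ times, always by $x_{i'}$. Hence
$$G(y;(p_{l,i}))=M(y;x\pi_1,\dots,x\pi_N),\qquad G(y;(q_{l,i}))=M(y;x,\dots,x).$$
Since $G$ is a homomorphism, $\mathbf e$ has the same value at these two tuples. The second is a solution, because $M$ is a homomorphism and $x,y$ are solutions. So the first is a solution, and it is clearly $\sim$-constant. ∎

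### 2.3. Proof of Theorem A

Suppose $\mathbf L(\mathcal V)=\Lambda$, and choose $A$ with $[A]=a$.

**Step 1: ranges of terms detect the order.** We claim:

> $(*)$ If $\varphi:A\to X$ and $\psi:A\to C$ are homomorphisms, $X$ is a core, and $\tau(\varphi)\subseteq\tau(\psi)$, then $X\to C$.

Otherwise (P1) applies to $[X]$ and $[C]$. Lemma 2.1, with $[B]=\bot$, then gives $a\le\bot$, a contradiction.

**Step 2: the $d_n$ are presented by boundedly many equations.** Let $P_n$ be a core of class $d_n$, and choose a homomorphism $\varphi:A\to P_n$. By $(*)$, for each endomorphism $\epsilon$ of $A$ there is $\mathbf t_\epsilon\in\tau(\varphi)\setminus\tau(\epsilon)$.

Take variables $z=(z_\alpha)_{\alpha\in A}$ and disjoint tuples of further variables $x_\epsilon$. Let $\mathcal E_n$ consist of the equations $\mathbf t_\epsilon(x_\epsilon)=z$, together with a fixed finite system saying that $z$ is a homomorphism from $A$. Such a finite system exists because the free algebra on the set $A$ is finite. The number $R$ of equations in $\mathcal E_n$ does not depend on $n$.

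The system is solvable in $P_n$ but not in $A$, and $A$ maps to the algebra it presents. By (P2), that algebra has class $d_n$.

**Step 3: identifying variables raises some $d_n$ to $u$.** Fix $U$ of class $u$. Let $F$ be the free algebra on the set $U\cup\{*\}$. For a given $n$, let $k$ be the number of variables of $\mathcal E_n$, let $\mathbf e$ list its $2R$ terms, and choose a solution $\xi\in U^k$. Declare $i\sim i'$ if
$$\xi_i=\xi_{i'}\quad\text{and}\quad\mathbf e(\xi[i\mapsto *])=\mathbf e(\xi[i'\mapsto *])\ \text{ in }F^{2R}.$$
There are at most $g=|U|\,|F|^{2R}$ classes, a bound independent of $n$.

Fix $n$ such that $d_n$ contains no $g$-generated algebra, and write $\mathcal E=\mathcal E_n$. Let $E$ be presented by $\mathcal E$ together with the identification of $\sim$-equivalent variables. Then $E$ is $g$-generated and $d_n\le[E]\le u$. By (P2),
$$[E]=u.$$
For every homomorphism $\mu:U\to B$, the tuple $y=\mu\xi$ satisfies the hypotheses of Lemma 2.3.

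Fix $N$ and $\pi_1,\dots,\pi_N$ as in that lemma. Also fix an algebra $W$ of class $w_n$ and a solution $x^W$ of $\mathcal E$ in $W$.

**Step 4: a finite invariant for each $v_j$.** For $j\in\mathbb N$, let $B_j$ be a core of class $v_j$. Apply Lemma 2.2 to cores of the classes $\lambda_{j,0},\lambda_{j,1},\dots$, obtaining $X_j$, $\iota_j$ and $m_j$. Choose homomorphisms $\varphi_0:A\to B_0$ and $\nu_j:X_j\to B_{j+1}$, and put $\varphi_{j+1}=\nu_j\iota_j\varphi_j$. Then
$$\tau(\iota_j\varphi_j)\subseteq\tau(\varphi_{j'})\qquad(j<j').\tag{4}$$

Fix $j$, and omit it from the notation for now. Choose $C$ of class $c_{n,j}$. By (P3), there are homomorphisms $\delta:C\to W$ and $h:W\times X\to B$. We may assume that some homomorphism $\gamma:C\to B$ satisfies
$$h(\delta,\iota\gamma)=\gamma.\tag{5}$$
Indeed, the self-map $\gamma\mapsto h(\delta,\iota\gamma)$ of the finite nonempty set $\operatorname{Hom}(C,B)$ has a periodic point, say of period $p$. Replace $h$ by $h_p$, where $h_1=h$ and $h_{q+1}(w,z)=h(w,\iota h_q(w,z))$.

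Choose a homomorphism $\mu:U\to B$, and put
$$y=\mu\xi,\qquad x=h(x^W,\iota y).$$
Both tuples solve $\mathcal E$. As $y$ is $\sim$-constant,
$$x\pi_l=h(x^W\pi_l,\iota y).\tag{6}$$
Lemma 2.3 gives an $m$-operation $M$ for which
$$y^*=M(y;x\pi_1,\dots,x\pi_N)$$
is a $\sim$-constant solution. Thus there are homomorphisms
$$\langle\gamma,y\rangle,\ \langle\gamma,y^*\rangle:C\sqcup E\to B.$$
Since $[C\sqcup E]=v_j$ and $B$ is a core, the first has a right inverse $s$. Define the homomorphism
$$\psi=\langle\gamma,y^*\rangle\,s\,\varphi:A\to B$$
and the set
$$\Delta=\Big\{(\omega_1,\dots,\omega_N)\in(W^A)^N:\ M\big(\varphi;h(\omega_1,\iota\varphi),\dots,h(\omega_N,\iota\varphi)\big)=\psi\Big\}.$$

**(a)** *If $\mathbf t\in\tau(\varphi)$, then $\Delta$ meets $\mathbf t[W]^N$.*

Write $\varphi=\mathbf t(b_1,\dots,b_q)$. Represent $s(b_i)$ by a term $s_i$ in the elements of $C$ and the $k$ generators of $E$. Put $\mathbf r=\mathbf t(s_1,\dots,s_q)$, so that
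$$\mathbf r(\gamma,y)=\varphi,\qquad\mathbf r(\gamma,y^*)=\psi.$$
Let $\omega_l=\mathbf r(\delta,x^W\pi_l)\in\mathbf t[W]$. This is just an evaluation of terms; $x^W\pi_l$ need not solve $\mathcal E$. By (5) and (6),
$$\mathbf r(\gamma,x\pi_l)=h(\omega_l,\iota\varphi).$$
Since $M$ is a homomorphism and $M(\gamma;\gamma,\dots,\gamma)=\gamma$,
$$\psi=\mathbf r(\gamma,y^*)=M\big(\mathbf r(\gamma,y);\mathbf r(\gamma,x\pi_1),\dots,\mathbf r(\gamma,x\pi_N)\big).$$
Hence $(\omega_1,\dots,\omega_N)\in\Delta$.

**(b)** *If $\mathbf t\in\tau(\iota\varphi)$ and $\Delta$ meets $\mathbf t[W]^N$, then $\mathbf t\in\tau(\psi)$.*

Take $(\omega_l)$ in the intersection. Each $h(\omega_l,\iota\varphi)$ lies in $\mathbf t[B]$. Lemma 2.2 and the definition of $\Delta$ give $\psi\in\mathbf t[B]$.

**Step 5: the contradiction.** The sets $\Delta_j$ are subsets of one finite set. Choose $j<j'$ with $\Delta_j=\Delta_{j'}$.

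Let $\mathbf t\in\tau(\iota_j\varphi_j)$. By (4) and by (a) for $j'$, the set $\Delta_{j'}$ meets $\mathbf t[W]^N$. By (b) for $j$, we get $\mathbf t\in\tau(\psi_j)$. Therefore $\tau(\iota_j\varphi_j)\subseteq\tau(\psi_j)$, and $(*)$ gives $X_j\to B_j$. But $[X_j]$ is some $\lambda_{j,i}$, which is strictly above $v_j=[B_j]$. This proves Theorem A. ∎

## 3. Flat algebras and a transfer theorem

Consider a signature consisting of a binary symbol $\wedge$, constants $0$ and $e$, and a set $\mathcal F$ of symbols of positive arity. Call an algebra *flat* if:

* $x\wedge x=x$, and $x\wedge y=0$ for $x\ne y$;
* every $f\in\mathcal F$ has value $0$ whenever an argument is $0$;
* $f(e,\dots,e)=0$ for every $f\in\mathcal F$.

We allow $e=0$. Throughout this section, $A_0$ is a finite flat algebra with $e\ne0$. Its subalgebra $\mathbf 2=\{0,e\}$ maps to every member of $\operatorname{Var}A_0$. Each such member is a $\wedge$-semilattice with least element $0$, and $\le$ denotes its order.

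### 3.1. Subdirect representations

**Lemma 3.1** (cf. [3, 7]). *Every finite member of $\operatorname{Var}A_0$ is a subdirect product of flat algebras.*

*Proof.* Let $p$ and $q$ be terms in which one distinguished variable occurs exactly once. Suppress their other variables. Considering separately the cases $x=y$ and $x\ne y$ shows that $A_0$ satisfies
$$p(0)=0,\qquad p(x\wedge y)\le p(x),\qquad p(x)\wedge q(x\wedge y)\le p(x\wedge y).\tag{7}$$
Call the unary polynomials given by such terms *translations*.

Let $B$ be a subdirectly irreducible member. Its monolith contains a pair $(b,b')$ with $b\not\le b'$. Declare $x\mathrel\theta y$ if $p(x)\ge b\iff p(y)\ge b$ for every translation $p$. This is a congruence separating $b$ from $b'$, so it is equality.

Suppose $0\ne y\le x$. As $y$ is not $\theta$-related to $0$, some translation $q$ has $q(y)\ge b$. Now (7) gives $x\mathrel\theta y$, so $x=y$. Thus distinct elements have meet $0$. The other conditions for flatness are identities. ∎

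For a finite $B\in\operatorname{Var}A_0$, fix a representation $B\le\prod_{i\in J}B_i$ as in the lemma, and let
$$J^+=\{i\in J:e\ne0\text{ in }B_i\}.$$
If $J^+$ is empty, then $\{0\}$ is a subalgebra and $[B]$ is the top class.

Otherwise, call a map $\eta$ from a flat algebra $S$ to $B$ a *uniform embedding* if its $i$th coordinate is an embedding for $i\in J^+$ and is constantly $0$ for $i\notin J^+$. Such a map is an injective homomorphism.

**Lemma 3.2.** *Let $\eta:S\to B$ be a uniform embedding. Suppose that, whenever $f(\bar b)\ge\eta(p)$ with $f\in\mathcal F$ and $p\ne0$, there is a tuple $\bar s$ in $S$ such that $\bar b$ and $\eta(\bar s)$ agree at all coordinates in $J^+$. Then $[B]=[S]$.*

*Proof.* Define $r(b)=p$ if $b\ge\eta(p)$ with $p\ne0$, and $r(b)=0$ if there is no such $p$. For $p\neq0$, the inequality $b\ge\eta(p)$ means that $b$ agrees with $\eta(p)$ on $J^+$. So $r$ is well defined and preserves $\wedge$, $0$ and $e$.

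Let $p\ne0$. If $f(r\bar b)=p$, then $f(\bar b)\ge\eta(p)$. Conversely, if $f(\bar b)\ge\eta(p)$, the tuple $\bar s$ in the hypothesis satisfies $f(\bar s)=p$. Its entries are therefore nonzero, and $r\bar b=\bar s$. Thus $r:B\to S$ preserves $f$. ∎

### 3.2. Passing to a subvariety costs one element

Call an identity *null* if each side contains $0$ or a symbol of $\mathcal F$. Both sides of a null identity are constantly $0$ on $\mathbf 2$.

**Theorem 3.3.** *Let $\mathcal W$ be the subvariety of $\operatorname{Var}A_0$ defined by a set $\Sigma$ of null identities. There is an algebra $A$ with $|A|=|A_0|+1$ and $\mathbf L_A\cong\mathbf L(\mathcal W)$. Its signature has one additional symbol for each identity in $\Sigma$. If $\mathcal F$ and $\Sigma$ are finite, the construction is effective.*

The variety $\mathcal W$ need not be finitely generated.

*Proof.* Start with the subalgebra
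$$(A_0\times\{0\})\cup\{*\},\qquad *=(e,e),$$
of $A_0\times\mathbf 2$. In it, the constant $e$ denotes $*$. For each identity $s(\bar x)\approx t(\bar x)$ in $\Sigma$, add the operation
$$g(\bar x,y)=\begin{cases}s(\bar x)&\text{if }y=*,\\ t(\bar x)&\text{otherwise.}\end{cases}$$
Call the result $A$. For $B\in\mathcal W$, let $B^+$ be the expansion in which $g(\bar x,y)=t(\bar x)$. This expansion does not change homomorphisms.

We first show that $B^+\in\operatorname{Var}A$. On arguments from $A_0\times\{0\}$, a term of the old signature has constant second coordinate. It is therefore either always $*$ or never $*$. Working outwards through a term $u$, we can accordingly replace each new symbol $g$ by its $s$ or its $t$. This gives an old term $u^\circ$ that agrees with $u$ on $A_0\times\{0\}$. Since $B\models\Sigma$, we also have $B^+\models u\approx u^\circ$. If $A\models u\approx v$, projection to the first coordinate gives $A_0\models u^\circ\approx v^\circ$. Hence $B^+\models u\approx v$.

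It remains to show that every finite $C\in\operatorname{Var}A$ is equivalent to some $B^+$. Call all basic operations other than $\wedge$ and $e$ *proper*; this includes the constant $0$. No proper operation of $A$ takes the value $*$. Thus, for every proper $o$, the algebra $A$ satisfies
$$g(\bar x,e)\approx s(\bar x),\qquad g(\bar x,y)\approx g(\bar x,y\wedge e),\qquad g(\bar x,y\wedge o(\bar z))\approx t(\bar x).$$

Suppose some proper operation has a value $c\ge e$ in $C$. Then
$$g(\bar x,y)=g(\bar x,y\wedge e)=g(\bar x,y\wedge e\wedge c)=t(\bar x)$$
throughout $C$. Taking $y=e$ gives $s(\bar x)=t(\bar x)$. The reduct $B$ of $C$ to the old signature lies in $\operatorname{Var}A_0$, so $B\in\mathcal W$ and $C=B^+$.

Otherwise, sending the elements $\ge e$ to $e$ and all others to $0$ is a homomorphism $C\to\mathbf 2^+$. Also $\mathbf 2^+\to C$, because $\mathbf 2^+$ is the subalgebra of $A$ generated by the constants. Hence $[C]=[\mathbf 2^+]$. ∎

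### 3.3. Coding in a three-element flat algebra

From now on $A_0=\{0,e,e'\}$. We specify each $f\in\mathcal F$ as a partial operation on $\{e,e'\}$, and give it the value $0$ outside its domain.

Let $Y$ be a nonempty set. Identify $x\subseteq Y$ with the function equal to $e'$ on $x$ and to $e$ elsewhere. In particular, $e$ is the empty set. The *patterns* of a tuple $\bar x$ of subsets are the tuples $\bar x(y)$ for $y\in Y$.

Identifying all functions in $A_0^Y$ that take the value $0$ somewhere gives a flat quotient
$$A_0[Y]=\mathcal P(Y)\cup\{0\}\in\operatorname{Var}A_0.$$
In this algebra, $f(\bar x)$ is computed pointwise if all patterns of $\bar x$ lie in the domain of $f$, and is $0$ otherwise.

A *block* is a set $Z=\{1,\dots,2m\}$ with $m\ge3$ odd. For $2\le k\le2m-2$, let $T_k=\{1,\dots,k\}$, except that $T_m$ is the set of odd numbers in $Z$.

* The *key sets* are the singletons, their complements, $T_m$, and the $T_k$ with $k$ even.
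* The *tokens* are the remaining $m-3$ sets $T_k$.

We take $Y=\prod_{i\in\mathbb N}Z_i$ for suitable blocks $Z_i$, and identify a subset of $Z_i$ with its preimage in $Y$. Let $\kappa_i$ list the key sets of $Z_i$, in an order depending only on $|Z_i|$. The patterns of $\kappa_i$ correspond bijectively to the points of $Z_i$. None of them is $(e,\dots,e)$.

**Lemma 3.4.** *Let $X\subseteq\mathcal P(Y)$. Suppose each member of $X$ is empty, a key set, a token, or a set that contains $y_0=(1,1,\dots)$ and depends on at least two coordinates. If $\bar x$ is a tuple from $X$ whose patterns are all patterns of $\kappa_i$, then $\bar x=\kappa_j$ for some $j$ with $|Z_j|=|Z_i|$.*

*Proof.* There is a map $\pi:Y\to Z_i$ with $\bar x=\pi^{-1}(\kappa_i)$. Each fibre of $\pi$ and its complement lie in $X$. Neither is empty, since $Y\notin X$. One of them omits $y_0$, so the fibre is a singleton or the complement of a singleton in some block.

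The fibres are disjoint, so they come from a single block $Z_j$. There are at least three of them, so all are singletons. Thus $\pi$ is the projection to $Z_j$ followed by a bijection $\sigma:Z_j\to Z_i$.

For $2\le k\le2m-2$, the only $k$-element subset of $Z_j$ that can lie in $X$ is $T_k$. Hence $\sigma$ preserves all even initial segments and the set of odd numbers. It is therefore the identity. ∎

## 4. Representing all finite lattices

We prove a more general statement.

**Theorem 4.1.** *Let $L$ be a bounded lattice. Suppose there is a map $\rho:L\setminus\{\top\}\to\mathbb N$ with finite fibres such that*
$$\rho(a\vee b)=\max(\rho(a),\rho(b))\qquad\text{whenever }a\vee b\ne\top.$$
*Then $L\cong\mathbf L_A$ for a four-element algebra $A$, whose signature is finite if $L$ is finite.*

For finite $L$, take $\rho=0$. For each infinite set $I\subseteq\{3,4,\dots\}$, take one $n$-element chain for every $n\in I$, and identify all their bottoms and all their tops. Put $\rho(\bot)=0$ and $\rho=n$ on the interior of the $n$-element chain. This gives continuum many non-isomorphic examples. So Theorem 4.1 implies Theorem B.

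*Proof.* A four-element semilattice represents the one-element lattice. Assume $|L|\ge2$, and put $P=L\setminus\{\top\}$ and $P^*=P\setminus\{\bot\}$. Note that $\rho$ is monotone.

**The algebras $S_c$.** Choose blocks $Z_i$ of distinct sizes, large enough to provide distinct tokens $t_b\subseteq Z_{\rho(b)}$ for $b\in P^*$. Put $X_\bot=\{e\}$. For $a\in P^*$, let $X_a$ consist of:

* the element $e$;
* the entries of $\kappa_0,\dots,\kappa_{\rho(a)}$;
* the tokens $t_b$ with $\bot<b\le a$.

These sets are finite, and $X_a\subseteq X_c$ if and only if $a\le c$. Let $\bar x_a$ list $X_a$.

For $a,b\in P^*$ with $a\vee b\ne\top$, and for $p\in X_{a\vee b}$, introduce a symbol $f_{a,b,p}$. Its domain in $A_0$ is the set of patterns of $(\bar x_a,\bar x_b)$, and
$$f_{a,b,p}(\bar x_a(y),\bar x_b(y))=p(y).$$
This is well defined: the pattern determines coordinates $0,\dots,\rho(a\vee b)$ of $y$, and these determine $p(y)$.

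Let $X=\bigcup_aX_a$. Consider a tuple from $X$ whose patterns all lie in the domain of $f_{a,b,p}$. By Lemma 3.4, it has the correct $\kappa_i$ in all the key positions. In every pattern of the domain, those positions determine the others. So the tuple is $(\bar x_a,\bar x_b)$.

Thus, on $X\cup\{0\}$, the operation $f_{a,b,p}$ has value $p$ at $(\bar x_a,\bar x_b)$ and value $0$ elsewhere. It follows that
$$S_c=X_c\cup\{0\}\qquad(c\in P)$$
is a subalgebra of $A_0[Y]$.

**The variety.** Write $f_{a,p}(\bar z)=f_{a,a,p}(\bar z,\bar z)$ for $p\in X_a$, and write $f_{a,0}(\bar z)=0$. Let $\Sigma$ consist of the following null identities, for all applicable indices:

1. $f_{a,e}(\bar z)\wedge e\approx f_{a,e}(\bar z)$.
2. $o(f_{a,p_1}(\bar z),\dots,f_{a,p_n}(\bar z))\approx f_{a,o(p_1,\dots,p_n)}(\bar z)$, for $o\in\mathcal F\cup\{\wedge\}$ and $p_1,\dots,p_n\in S_a$.
3. $f_{a,e}(\bar z)\wedge f_{b,e}(\bar w)\approx0$ if $a\vee b=\top$. Otherwise,
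$$f_{a,e}(\bar z)\wedge f_{b,e}(\bar w)\approx f_{a\vee b,e}\big((f_{a,b,p}(\bar z,\bar w))_{p\in X_{a\vee b}}\big).$$
4. $f_{a,e}(\bar z)\wedge f_{a,e}(\bar w)\approx f_{a,e}(\bar z\wedge\bar w)$.
5. $f_{a,b,p}(\bar z,\bar w)\approx f_{a,b,p}\big((f_{a,q}(\bar z))_{q\in X_a},(f_{b,q}(\bar w))_{q\in X_b}\big)$.

All hold in every $S_c$, by the description of its operations. Let $\mathcal W$ be the subvariety of $\operatorname{Var}A_0$ they define. If $L$ is finite, so are $\mathcal F$ and $\Sigma$. By Theorem 3.3, it suffices to prove $\mathbf L(\mathcal W)\cong L$.

For $a\in P^*$ and $B\in\mathcal W$,
$$S_a\to B\quad\iff\quad f_{a,e}(\bar z)=e\text{ is solvable in }B.\tag{8}$$
Indeed, the image of $\bar x_a$ under a homomorphism is a solution. Conversely, a solution gives the homomorphism $p\mapsto f_{a,p}(\bar z)$, by identity 2.

In particular, $S_a\to S_c$ if and only if $a\le c$. No $S_c$ has a one-element subalgebra. It remains to show that every finite $B\in\mathcal W$ with $e\ne0$ is equivalent to some $S_c$.

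**Classifying $B$.** Every homomorphism $S_a\to B$ is a uniform embedding. This is clear for $a=\bot$, so let $a\in P^*$. At a coordinate outside $J^+$, the element $e$ goes to $0$, and hence so does every $p=f_{a,p}(\bar x_a)$. At a coordinate in $J^+$, identifying two distinct elements would send both to $0$, their meet. Then $e=f_{a,e}(\bar x_a)$ would go to $0$, which is impossible.

Let $I=\{a\in P:S_a\to B\}$. It contains $\bot$. It is finite, because $|S_a|\le|B|$ bounds $\rho(a)$. By (8), identity 3 and $e\ne0$, it is closed under joins in $L$. Let $c$ be its greatest element, and choose a homomorphism $\eta:S_c\to B$.

We check the hypothesis of Lemma 3.2. Suppose $f_{a,b,p}(\bar z,\bar w)\ge\eta(q)$ with $q\ne0$. By identity 5, $f_{a,e}(\bar z)$ is nonzero at every coordinate in $J^+$. By identity 1, it equals $e$. So $a\le c$, by (8). Identity 4 now gives
$$f_{a,e}(\bar z\wedge\eta(\bar x_a))=e.$$
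At each coordinate in $J^+$, all entries of this meet are therefore nonzero. By flatness, $\bar z$ agrees with $\eta(\bar x_a)$ there. Likewise $b\le c$, and $\bar w$ agrees with $\eta(\bar x_b)$ on $J^+$. Lemma 3.2 gives $[B]=[S_c]$. ∎

## 5. Undecidability

A two-counter machine has a finite set $Q$ of states, including an initial state $q_1$ and a halting state. Each non-halting state carries one instruction, acting on a counter $j\in\{1,2\}$:

* *increment:* add one to counter $j$ and go to $q'$; or
* *test:* if counter $j$ is zero, go to $q'$; otherwise subtract one and go to $q''$.

Start with both counters zero. Let $(q_n,c_n^1,c_n^2)$ be the $n$th configuration, and let $H\le\infty$ be the number of configurations in the run. Note that $c_n^j<n$. It is undecidable whether $H$ is finite [5].

### 5.1. Encoding the run

Take all blocks $Z_i$ to be copies of one block with distinct tokens $U_0,U_1,U_2,U_3$ and $V_q$ for $q\in Q\cup\{\circ\}$. Here $\circ$ is a new symbol. A superscript $i$ indicates the copy in $Z_i$. Using $+$ for symmetric difference, define
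$$\ell(\circ;i)=V_\circ^i,\qquad \ell(q;i_0,i_1,i_2,i_3)=V_q^{i_0}+U_0^{i_0}+U_1^{i_1}+U_2^{i_2}+U_3^{i_3}.$$

The tokens of all the blocks are linearly independent over $\mathbb F_2$, since within a block they are nonempty, strictly nested, and omit $2m$. Hence each set $\ell(\cdots)$ determines its arguments. It also contains $y_0$. If its indices are not all equal, it depends on at least two coordinates. Otherwise it is an odd-sized subset of a block that contains $1,2$ and omits $2m-1,2m$. So it is never a key set.

Put $\ell_0=\ell(\circ;0)$. For finite $n$ with $1\le n\le H$, put $\ell_n=\ell(q_n;n,n-1,c_n^1,c_n^2)$. Define
$$r_0=(\kappa_0,\ell_0,e),\qquad r_n=(\kappa_n,\ell_n,\kappa_{n-1},\kappa_{c_n^1},\kappa_{c_n^2}).$$

Accordingly, tuples of *type* $\circ$ have the format $(\mathbf k,\ell,p)$, and tuples of type $q\in Q$ have the format $(\mathbf k,\ell,\mathbf p,\mathbf c^1,\mathbf c^2)$. The positions in $\mathbf k,\ell$ are the *own* positions. The *parent* position is $p$, or the first position of $\mathbf p$. Own and parent positions are together called *output* positions.

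Let $R_\circ$ be the set of patterns of $r_0$. For $q\in Q$, let $R_q$ be the set of patterns of
$$(\kappa_0,\ell(q;0,1,2,3),\kappa_1,\kappa_2,\kappa_3).$$
For each type $q$ and output position $\mu$, give $A_0$ the partial projection $f_{q,\mu}(\bar z)=z_\mu$ with domain $R_q$. This algebra is computable from $Q$.

For output positions $\mu,\nu$, it satisfies
$$f_{q,\mu}(\bar z)\le z_\mu,\qquad f_{q,\mu}(\bar z)=f_{q,\mu}(\bar z[\nu\mapsto f_{q,\nu}(\bar z)]).$$
So in every flat member of $\operatorname{Var}A_0$, the operations of type $q$ are partial projections with a common domain. Call the tuples in that domain *records of type $q$*. Equality of records includes equality of their types. Say that $r'$ *follows* $r$ if $r'$ is not of type $\circ$ and $\mathbf p(r')=\mathbf k(r)$.

Let $S\subseteq A_0[Y]$ consist of $0$, $e$ and the own entries of all the $r_n$. It is a subalgebra, since the operations are partial projections. By Lemma 3.4 and the properties of $\ell(\cdots)$, its records are exactly $r_0$, of type $\circ$, and the $r_n$, of type $q_n$.

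For finite $n$ with $0\le n\le H+1$, let $S_n$ be the subalgebra consisting of $0$, $e$ and the own entries of $r_0,\dots,r_{n-1}$.

### 5.2. Finitely many identities

The records of $S$ satisfy the following conditions.

* **(H1)** No own entry is $e$. If an own entry of $r$ equals an own entry of $r'$, their positions are the same and $r=r'$.
* **(H2)** Records with the same parent entry are equal.
* **(H3)** A record has type $\circ$ exactly when its parent entry is $e$. If the parent entry of $r'$ is an own entry of $r$, then $r'$ follows $r$.
* **(H4)** No record follows a record of halting type. If $r'$ follows a record $r$ of type $\circ$, then $r'$ has type $q_1$ and $\mathbf c^1(r')=\mathbf c^2(r')=\mathbf k(r)$.
* **(H5)** Suppose $r'$ follows $r$, and the instruction of the type of $r$ acts on counter $j$. Then $\mathbf c^{3-j}(r')=\mathbf c^{3-j}(r)$. Moreover:
  * For an increment, $r'$ has type $q'$, and $\mathbf c^j(r')=\mathbf k(s)$ for every record $s$ with $\mathbf p(s)=\mathbf c^j(r)$.
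  * For a test, let $s$ be any record with $\mathbf k(s)=\mathbf c^j(r)$. If $s$ has type $\circ$, then $r'$ has type $q'$ and $\mathbf c^j(r')=\mathbf c^j(r)$. Otherwise, $r'$ has type $q''$ and $\mathbf c^j(r')=\mathbf p(s)$.

In flat members of $\operatorname{Var}A_0$, these conditions are equivalent to a computable finite set $\Sigma$ of null identities, as we now show.

After separating cases by types and positions, each condition is a finite set of implications whose conclusion is an equality or "false". Each premise $\Gamma$ says that tuples of variables $r^1,\dots,r^k$ are records of specified types, and that certain entries equal one another or $e$. The tuples can be ordered so that every $r^i$ with $i>1$ has an output entry equated with an entry of an earlier tuple. Choose one such equality for each $i>1$.

Replace every entry by its meet with everything to which $\Gamma$ equates it. Then treat $i=k,k-1,\dots,2$ in turn. Apply to the current version of $r^i$ the operation $f_{q,\mu}$ for its type and its chosen output position. Meet the result into the corresponding entry of the earlier tuple. Finally, apply to the resulting version of $r^1$ the operation for its type and first position.

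The term $t_\Gamma$ so obtained equals the first entry of $r^1$, which is nonzero, when $\Gamma$ holds. Otherwise it equals $0$. The conclusion "false" is therefore expressed by $t_\Gamma\approx0$. An equality conclusion is expressed by $t_\Gamma\approx t_{\Gamma'}$, where $\Gamma'$ is $\Gamma$ with that equality added.

Let $\mathcal W$ be the subvariety of $\operatorname{Var}A_0$ defined by $\Sigma$. It contains every $S_n$.

### 5.3. Proof of Theorem C

**Lemma 5.1.** *Let $B\in\mathcal W$ be flat with $e\ne0$. Suppose $r'_0,\dots,r'_{n-1}$ are records of $B$, the first of type $\circ$ and each later one following its predecessor. Then $n\le H+1$, and there is an embedding $S_n\to B$ sending each $r_l$ to $r'_l$.*

*Proof.* By (H4), (H5) and induction, for $1\le l<n$ the run has an $l$th configuration, $r'_l$ has type $q_l$, and
$$\mathbf c^j(r'_l)=\mathbf k(r'_{c_l^j}).$$
In the inductive step, write $c=c_l^j<l$. Use $s=r'_{c+1}$ for an increment and $s=r'_c$ for a test.

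The records $r'_l$ are distinct. Indeed, if $r'_l=r'_{l'}$ with $0<l<l'$, their predecessors are equal by (H1). Repeating this would identify $r'_0$ with a record of another type.

By (H1), all their own entries are now distinct and differ from $e$. They are also nonzero. Again by (H1), the only records with entries among these elements and $0,e$ are the $r'_l$. The stated map is therefore an embedding. ∎

Let $B\in\mathcal W$ be finite with $e\ne0$. Choose a uniform embedding $\eta:S_n\to B$ with $n$ maximal. One exists for $n=0$, and finiteness of $B$ bounds $n$. We verify the hypothesis of Lemma 3.2.

Suppose $f_{q,\mu}(\bar b)\ge\eta(p)$ with $p\ne0$. At every coordinate in $J^+$, the tuple $\bar b$ is a record whose $\mu$th entry agrees with $\eta(p)$.

If $\mu$ is an own position, then $p\ne e$ by (H1). So $p$ is an own entry of some $r_l$ with $l<n$. By (H1), $\bar b$ agrees with $\eta(r_l)$ on $J^+$, as required.

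Now let $\mu$ be the parent position. Put $l=0$ if $p=e$; otherwise choose $l$ so that $p$ is an own entry of $r_{l-1}$. By (H3), at every coordinate in $J^+$ the record $\bar b$ has type $\circ$ if $l=0$, and follows the image of $r_{l-1}$ if $l>0$. If $l<n$, then (H2) shows that $\bar b$ agrees with $\eta(r_l)$ on $J^+$.

Suppose finally that $l=n$. Put $\bar b'=\bar b[\mu\mapsto\eta(p)]$. For each own position $\nu$, the element $f_{q,\nu}(\bar b')$ agrees with $b_\nu$ on $J^+$ and is zero elsewhere. By Lemma 5.1, applied at each coordinate in $J^+$, these elements extend $\eta$ to a uniform embedding of $S_{n+1}$. This contradicts maximality.

Lemma 3.2 therefore gives $[B]=[S_n]$.

It remains to see that the classes $[S_0]\le[S_1]\le\cdots$ are distinct. A non-injective homomorphism $S_{n+1}\to S_n$ sends some nonzero element to $0$. If it sends an own entry of a record to $0$, then it sends that record's parent entry to $0$. Descending through the records, it sends $e$ to $0$, which is impossible. An injective homomorphism is impossible by cardinality.

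No $S_n$ has a one-element subalgebra. Hence $\mathbf L(\mathcal W)$ consists of the strictly increasing classes $[S_n]$ and a top element. It is a chain with $H+3$ elements if $H$ is finite, and is $\omega+1$ otherwise. Theorem 3.3 effectively produces a four-element algebra of finite signature with this homomorphism lattice. This proves Theorem C. ∎

## 6. Remaining questions

Theorems A and B do not characterise the countable lattices that are representable. I also do not know whether three elements suffice in Theorems B and C.
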